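# Travel times of chaotic rays in a single realization of a waveguide

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider rays in a waveguide with a smooth sound speed profile and a random perturbation of amplitude $\varepsilon$. We prove that, in a single realization of the medium, the ray delays within each individual segment of the timefront follow the Cramér–von Mises law. The result covers ranges from just beyond the onset of chaos, $\varepsilon^{-2/3}$, to just below the diffusion range $\varepsilon^{-2}$. It gives an explicit profile for the stripes in the distribution of travel times. The stripes reproduce the unperturbed "shelves" for $r\ll\varepsilon^{-1}$, and on the scale $\varepsilon^{-1}$ they fade exponentially at an explicit rate. We also determine the fine structure of the shelves.

## I. Introduction

Chaotic sound rays have unpredictable paths but orderly arrival times. Eigenrays with the same identifier, that is, the same number of turning points, arrive in tight clusters [1]. Plotted against the launch momentum, the travel times gather in horizontal stripes near the flat parts, or shelves, of the unperturbed curve [2,3].

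Iomin and Zaslavsky [4] described the shelves for a quartic oscillator at small amplitude. To explain the stripes, they replaced the chaotic dynamics by unperturbed rays with a random initial phase. Their model gives the positions of the maxima, but the perturbation does not enter it.

The most detailed theory is due to Virovlyansky and co-workers [5–7]; see also Beron-Vera and Brown [8]. It expresses the delay of a ray through the squared fluctuation of its action variable, and approximates that variable by a Wiener process. This yields estimates of the bias and width of a timefront segment, and of the range at which segments overlap. The approximation is supported by simulations. Its use for a single segment in a single medium is an additional hypothesis: such a segment contains a vanishing fraction of the rays, and all of them cross the same inhomogeneities.

In this paper we prove a limit theorem for the exact ray equations at that resolution. It shows that an individual segment is self-averaging and identifies its full delay distribution. From it we obtain the shape and decay of the stripes. To our knowledge, no theorem of this kind was available.

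Several ingredients have precedents. Transforms of the type $\sqrt s/\sinh\sqrt s$ describe pulse broadening in a homogeneous background [9,10], where a self-averaging limit is also known [11]. The Lyapunov scale $\varepsilon^{2/3}$ appears in [12], and our Lyapunov function for two rays follows the idea of [13]. Decoupling of particles in a common random force was proved for another model in [14]. The descent through scales is modelled on local limit theorems for random walks in random environments [15].

Section II sets up the model, and Sec. III treats the shelves. Section IV states and proves the main result, and Sec. V concludes. Two lemmas are proved in Appendices A–C.

## II. Ray travel times

### A. The model

In the parabolic approximation, rays are trajectories of

$$H=\frac{p^2}{2}+U(z)+\varepsilon V(z,\xi(r)),\qquad \xi(r)=\xi_0+\mathbf k r+\gamma W(r).\tag{1}$$

Here $z$ is depth, the range $r$ plays the role of time, $W$ is an $m$-dimensional Wiener process, and $\gamma>0$ is fixed. The functions $U$ and $V$ are smooth. The perturbation $V$ is $2\pi$-periodic in each phase $\xi_j$ and has zero mean over $\xi$. An example is $V=\sum_jV_j(z)\cos\xi_j$, a sum of internal waves with coherence length of order $\gamma^{-2}$. The travel time is

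$$T=\frac{r+S}{c_0},\qquad S=\int(p\,dz-H\,dr).\tag{2}$$

A point source at depth $z_0$ emits rays with momenta $p_0$ in a compact interval $P\subset(0,\infty)$. The intensity of a ray is proportional to $|\partial z/\partial p_0|^{-1}$, so $dp_0$ measures the incoherent energy received.

### B. Action–angle variables

Assume that the unperturbed orbits with $p_0\in P$ are closed and contain no equilibrium. Let $(I,\theta)$ be action–angle variables near them, with unperturbed Hamiltonian $h(I)$ and frequency $\omega=h'(I)$. Turning points correspond to $\theta\in\pi\mathbb Z$. We follow $\theta$ continuously on the real line, so that $\theta(r)$ determines the identifier. The ray equations are

$$\dot I=-\varepsilon V_\theta,\qquad \dot\theta=\omega(I)+\varepsilon V_I .\tag{3}$$

Fix $p_*$ in the interior of $P$. A star marks quantities of the unperturbed ray launched with $p_*$. In particular, $\theta_*$ and $S_*$ are its angle and action integral at range $r$. Expand $V=\sum V_{l\mathbf n}(I)e^{i(l\theta+\mathbf n\cdot\xi)}$. We make two assumptions.

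**(H1)** $\omega'(I)\ne0$ for all $p_0\in P$.

**(H2)** The integers $l\neq0$ for which some $V_{l\mathbf n}(I_*)\ne0$ have greatest common divisor 1.

In the example above, (H2) holds as soon as one $V_j$ is strictly monotone, because its first harmonic is then nonzero. The diffusivity of $I$ will be $\varepsilon^2B$, where

$$B=\sum_{l,\,\mathbf n\neq0}B_{l\mathbf n},\qquad B_{l\mathbf n}=\frac{\gamma^2|\mathbf n|^2\,l^2\,|V_{l\mathbf n}(I_*)|^2}{(l\omega_*+\mathbf n\cdot\mathbf k)^2+\gamma^4|\mathbf n|^4/4}.\tag{4}$$

## III. The action and the shelves

### A. Action

The form $p\,dz-I\,d\theta$ is closed and has zero period. It therefore equals $dG$ for a function $G(I,\theta)$ periodic in $\theta$, which we normalize by $G(I,0)=0$. Put

$$\Phi(\theta)=I_*\theta+G(I_*,\theta)=\frac1{\omega_*}\int_0^\theta p^2(I_*,\theta')\,d\theta' .\tag{5}$$

This function is increasing, and $\Phi(\pi n)=\pi nI_*$. For any ray define

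$$x=\theta(r)-\theta_*,\qquad \Delta=S-S_*-[\Phi(\theta(r))-\Phi(\theta_*)].\tag{6}$$

Inserting $p\,dz=I\,d\theta+dG$ and (3) into (2) gives

$$\begin{aligned}\Delta={}&\int_0^r\big[(I-I_*)\omega(I)-h(I)+h(I_*)\big]dr'+\varepsilon\int_0^r\big[(I-I_*)V_I-V\big]dr'\\&+O\big(|I(r)-I_*|+|p_0-p_*|\big).\end{aligned}\tag{7}$$

The first integrand is $\tfrac12\omega_*'(I-I_*)^2+O(|I-I_*|^3)$. Formula (7) is a form of the relation found in [5,8].

### B. Shelves

Let $\varepsilon=0$ and let $r$ be large. Since $dI/dp_0=p_0/\omega$, assumption (H1) makes $\theta=\theta(r)$ a monotone function of $p_0$, with $dI/d\theta=(r\omega')^{-1}(1+O(1/r))$. For bounded $x$, Eq. (7) gives $\Delta=O(1/r)$.

Thus $S$ follows the staircase $\Phi$, whose cubic inflections at $\theta=\pi n$ are the shelves. For a perturbed ray, $\Delta/c_0$ is, up to $O(1/r)$, the delay relative to the unperturbed ray with the same final angle.

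To resolve a shelf, use the exact relation $dS=p\,dz$ at the endpoint:

$$\frac{dS}{d\theta}=p\Big(\frac p\omega+z_I\frac{dI}{d\theta}\Big).$$

Zeros can occur only where $\psi=\theta-\pi n=O(1/r)$. Let $F=U'(z)$ at the turning depth. There $p=-(F\psi/\omega)(1+O(1/r))$ and $z_I=\omega/F+O(1/r)$, so

$$\frac{dS}{d\theta}=\frac{F^2}{\omega^3}\psi^2-\frac{\psi}{r\omega'}+O(r^{-3}).$$

Each of the two factors of $dS/d\theta$ has one simple zero. These zeros are the turning point $\psi=0$ and the caustic $\psi=\omega^3/(F^2r\omega')+O(r^{-2})$. Integration gives the height of the backward step between them, and (5) gives the forward step to the next shelf:

$$|\Delta S_-|=\frac{\omega^6}{6F^4|\omega'|^3r^3}+O(r^{-4}),\qquad |\Delta S_+|=\pi I+O(r^{-1}).\tag{8}$$

The ratio of the steps grows like $r^3$ for every profile satisfying (H1), including the quartic one. The constant ratio 9 obtained in [4] is thus an effect of the approximations made there.

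## IV. Travel time distribution for chaotic rays

### A. Results

Fix $0<\delta<2/3$, write $L=\ln(1/\varepsilon)$, and suppose that

$$\varepsilon^{-2/3-\delta}\le r\le\varepsilon^{-2+\delta}.\tag{9}$$

Define the delay scale, the scaled launch parameter and a normalization constant by

$$\Lambda=\tfrac12\omega_*'B\varepsilon^2r^2,\qquad u=\frac{I(p_0)-I_*}{\varepsilon\sqrt{Br}},\qquad \mathcal J=r\Big|\frac{d\omega}{dp_0}(p_*)\Big| .$$

For a test function $f$ put

$$\mathcal E(f)=\mathcal J\int_Pf(x,u,\Delta/\Lambda)\,dp_0 .\tag{10}$$

This is a random variable: it involves one realization of the medium and no ensemble average. Rays that leave the domain of $(I,\theta)$ are discarded. With independent standard Gaussian variables $Z_j$, let

$$\Xi=\sqrt2\sum_{j\ge1}\frac{Z_j}{\pi j},\qquad Q=\sum_{j\ge1}\frac{Z_j^2}{\pi^2j^2}.\tag{11}$$

The law of $Q$ is the Cramér–von Mises distribution.

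**Theorem.** *Assume (H1), (H2) and (9), and fix $d>0$. There is $c>0$ such that, as $\varepsilon\to0$,*

$$\mathbb E\,\Big|\mathcal E(f)-\int_{\mathbb R}\mathbb Ef(x,\Xi,Q)\,dx\Big|^2=O(\varepsilon^c).\tag{12}$$

*The bound is uniform in $r$ and in all $f$ that have $|f|\le1$, have Lipschitz constant at most 1, and vanish for $|x|\ge L^d$.*

An interval of $\theta(r)$ between consecutive multiples of $\pi$ is one timefront segment, and a subinterval is a depth window on it. In any such window the energy-weighted delays are therefore distributed as $\Lambda Q/c_0$. In the limit they all have the sign of $\omega'$, with mean $\Lambda/6c_0$ and standard deviation $|\Lambda|/(\sqrt{45}\,c_0)$. The growth as $r^2$ agrees with the Wiener approximation [5,6].

The contributing rays come from a launch interval of width $\varepsilon\sqrt r$, which contains of order $\varepsilon r^{3/2}\gg1$ unperturbed shelves. This is why each shelf is drawn out into a long horizontal stripe.

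To describe the stripes, set $n_*=\lfloor\theta_*/2\pi\rfloor$. Then $S^\circ=S_*-\Phi(\theta_*)+2\pi n_*I_*$ is the position of an unperturbed shelf, up to $O(1/r)$. Define

$$c_l=\frac1{2\pi}\int_0^{2\pi}e^{-il\Phi(\theta)/I_*}d\theta,\qquad M(k)=\mathbb Ee^{-ikQ}=\Big(\frac{\sqrt{2ik}}{\sinh\sqrt{2ik}}\Big)^{1/2}.$$

The last equality follows from (11) and the product formula for $\sinh$, with the branch continuous from $M(0)=1$.

**Corollary.** *Suppose also that $|\Lambda|\le L$. For every Lipschitz function $g$ with compact support,*

$$\mathcal J\int_Pg(S-S^\circ)\,dp_0-\frac1{I_*}\int g(S)\,\Pi_\Lambda(S)\,dS\longrightarrow0$$

*in mean square, where*

$$\Pi_\Lambda(S)=\sum_{l\in\mathbb Z}c_l\,M(l\Lambda/I_*)\,e^{ilS/I_*}.\tag{13}$$

For $\varepsilon r\to0$ the profile tends weakly to $\Pi_0=I_*\,(\Phi^{-1})'$. This is the unperturbed density, with a peak $|S-\pi nI_*|^{-2/3}$ at each shelf. For the quartic oscillator in the limit of small amplitude, $\Phi=I_*(\theta-\frac12\sin2\theta)$. The odd $c_l$ then vanish and $c_{2l}=J_l(l)$, with $J_l$ the Bessel function.

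Since $|M(k)|^4=2|k|/(\sinh^2\sqrt{|k|}+\sin^2\sqrt{|k|})$, harmonic $l\geq1$ is damped for $r\gg r_c$ by

$$|M(l\Lambda/I_*)|\sim(32\,l)^{1/4}\Big(\frac r{r_c}\Big)^{1/2}e^{-\sqrt l\,r/r_c},\qquad r_c=\frac1\varepsilon\sqrt{\frac{8I_*}{|\omega_*'|B}}.\tag{14}$$

So the stripes are present at every fixed value of $r/r_c$ and fade exponentially as that value grows. A Gaussian cluster of the same variance would give the much faster decay $\exp(-\mathrm{const}\,(r/r_c)^4)$.

### B. Reduction of the ray equations

We write $\lesssim$ for an inequality up to a constant, and $c$ for positive constants that may change from line to line. An event or quantity is *negligible* if its probability or size is $O(\varepsilon^n)$ for every $n$. By the exponential inequality, a continuous martingale with quadratic variation $O(s)$ exceeds $cL\sqrt s$ only on a negligible event.

*Normal form.* Consider the operator

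$$\mathcal D=\omega(I)\partial_\theta+\mathbf k\cdot\partial_\xi+\tfrac12\gamma^2\partial_\xi^2 ,$$

where $\partial_\xi^2$ is the Laplacian. Its eigenvalues are $i(l\omega+\mathbf n\cdot\mathbf k)-\gamma^2|\mathbf n|^2/2$. They stay away from zero for $(l,\mathbf n)\ne0$, so $\mathcal D$ is invertible on smooth functions with zero mean $\langle\cdot\rangle$ over $(\theta,\xi)$. Itô's formula gives $dg=(\mathcal Dg+O(\varepsilon))dr+\gamma\,\partial_\xi g\cdot dW$ along a ray. Applying it to $\mathcal D^{-1}g$, we find that outside a negligible event

$$\varepsilon\int_0^rg\,dr'=O(L\varepsilon\sqrt r)\qquad\text{if }\langle g\rangle=0 .\tag{15}$$

Put $\chi=\mathcal D^{-1}V$, $\tilde I=I+\varepsilon\chi_\theta$, $\tilde\theta=\theta-\varepsilon\chi_I$ and $\Omega=\omega(\tilde I)$. We have $\mathcal D\chi_\theta=V_\theta$ and $\mathcal D\chi_I=V_I-\omega'\chi_\theta$. Hence

$$d\Omega=\varepsilon a\cdot dW+\varepsilon^2\alpha\,dr,\qquad d\tilde\theta=\Omega\,dr+\varepsilon b\cdot dW+\varepsilon^2\beta\,dr .\tag{16}$$

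The coefficients are smooth functions of $(\Omega,\tilde\theta,\xi)$ whose derivatives are bounded uniformly in $\varepsilon$, and $a=\gamma\omega'\partial_\xi\chi_\theta+O(\varepsilon)$.

*Distant launch momenta.* By (16), $I$ stays within $L\varepsilon\sqrt r$ of $I(p_0)$ outside a negligible event. Then $\theta(r)$ and $S$ differ from $r\omega$ and $r(I\omega-h)$, evaluated at $p_0$, by $O(L\varepsilon r^{3/2})$. Both $\omega$ and $I\omega-h$ have nonzero derivative in $p_0$.

Consequently, rays with $|p_0-p_*|>L^2\varepsilon\sqrt r$ have $|x|$ and $|S-S_*|$ larger than $\varepsilon^{-\delta}$. They contribute negligibly to the theorem and the corollary, and we omit them.

*Rescaling.* Let

$$\mu=\varepsilon^{2/3},\qquad t=\mu r',\qquad R=\mu r,\qquad y=\frac{\Omega-\omega_*}{\mu},\qquad \kappa=\mu^{\delta/4},$$

where $r'$ is the running range. Then $\mu^{-\delta}\le R\le\mu^{-2+\delta}$. For small $\varepsilon$, the number $\kappa$ bounds $R^{-1/4}$ and any power of $L$ times $\mu\sqrt R$, $\mu^{1/2}$ or $R^{-1/2}$. Rescaling $W$ and dropping the tilde, we obtain

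$$\begin{aligned}dy&=a\cdot dW+\mu\alpha\,dt,\\ d\theta&=(\omega_*/\mu+y)\,dt+\mu b\cdot dW+\mu^2\beta\,dt,\\ d\xi&=\mu^{-1}\mathbf k\,dt+\mu^{-1/2}\gamma\,dW .\end{aligned}\tag{17}$$

Initially $|y|\lesssim L^2\sqrt R$. We stop the process if $|y|$ reaches $L^3\sqrt R$. This is negligible, also conditionally on any state with $|y|\le\frac12L^3\sqrt R$, and we do not display the stopping.

Before stopping, $a$ and $\partial_\theta a$ are within $O(\kappa)$ of $a_*$ and $\partial_\theta a_*$, where $a_*(\theta,\xi)=\gamma\omega_*'\partial_\xi\chi_\theta(I_*,\theta,\xi)$. By (4), $\sigma^2:=\langle|a_*|^2\rangle=\omega_*'^2B$.

Now $\Lambda=\sigma^2\mu R^2/(2\omega_*')$ and $\omega_*'(I-I_*)=\mu y+O(\mu^2y^2+\varepsilon)$. Thus (7) and (15) give, outside a negligible event,

$$\frac\Delta\Lambda=\frac1{\sigma^2R^2}\int_0^Ry^2\,dt+O(\kappa).\tag{18}$$

Finally, introduce the forecast of the final angle,

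$$X(t)=\theta(t)-\theta_*+(R-t)\big(\omega_*/\mu+y(t)\big).$$

It satisfies $X(0)=Ry(0)+O(\kappa)$, $X(R)=x+O(\varepsilon)$, and

$$dX=(R-t)\,dy+\mu b\cdot dW+\mu^2\beta\,dt .\tag{19}$$

### C. One and two rays in the same medium

The first two moments of (10) involve $N=1$ or $N=2$ rays, labelled by $i$ and driven by the same $W$. For $N=2$ put

$$\phi=\theta_1-\theta_2\ (\mathrm{mod}\ 2\pi),\qquad J=y_1-y_2,\qquad v=(\phi,J),$$

with $|\phi|\le\pi$. We assume for now that $|J(0)|\ge\mu^6$.

**Lemma 1.** *There is $A\ge6$ such that $\mathbb P(|v(t)|<\mu^A)\lesssim\mu^{20}$ for every $t\le R$.*

Call a state *regular* if all $|y_i|\le\frac12L^3\sqrt R$ and, for $N=2$, $|v|\ge\mu^A$. Given $t$ and $s=R-t$, define the normalized increments

$$\zeta_i(\tau)=\Big(\frac{X_i(t+\tau s)-X_i(t)}{s^{3/2}},\ \frac{y_i(t+\tau s)-y_i(t)}{s^{1/2}}\Big),\qquad 0\le\tau\le1 .$$

We compare them with

$$\zeta_i^\circ(\tau)=\sigma\Big(\int_0^\tau(1-\tau')\,dW_i^\circ,\ W_i^\circ(\tau)\Big),$$

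where the $W_i^\circ$ are independent Wiener processes. Write $\mathbb E_t$ for expectation given the past up to $t$, and set $s_*=\mu^{-\delta/2000}$.

**Lemma 2.** *Let the state at time $t$ be regular and let $s\ge s_*$. For every functional $\mathcal F$ that is Lipschitz in the uniform norm,*

$$|\mathbb E_t\mathcal F(\zeta)-\mathbb E\mathcal F(\zeta^\circ)|\lesssim\mathrm{Lip}(\mathcal F)\,\rho^{1/52},\qquad \rho=\kappa+s^{-1/2}.$$

*One may take $\rho=\kappa$ if $N=1$, or if $|J(t)|\ge R^{1/4}$ and $s\le R^{1/4}$.*

Lemma 1 is proved in Appendix A, and Lemma 2 in Appendices B and C.

One application of Lemma 2 is insufficient, because the probability of arriving in a given segment is only of order $R^{-3/2}$. We therefore apply it on a sequence of scales.

### D. Proof of the theorem

Put $\rho_0=s_*^{-1/104}$, so that $\rho^{1/52}\lesssim\rho_0$ in all cases. Fix an integer $K$, depending only on $\delta$, so large that $\lambda=(R/s_*)^{1/K}$ satisfies $\lambda^7\rho_0\le1$. Note that $\lambda\ge\mu^{-\delta/2K}$. Define

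$$s_j=R\lambda^{-j},\qquad t_j=R-s_j,\qquad 0\le j\le K,$$

so that $s_K=s_*$. Irregular states at these times have total probability $O(\mu^{20})$, which is smaller than every error term below.

*Step 1: an upper bound at every scale.* A $j$-box is a translate of $\{|X_i|\le s_j^{3/2},\ |y_i|\le s_j^{1/2},\ i\le N\}$. We claim that, uniformly over $j$-boxes,

$$\mathbb P\big((X_i,y_i)_{i\le N}\text{ lies in the box at time }t_j\big)\le L^{O(1)}(s_j/R)^{2N}.\tag{20}$$

This is trivial for $j=0$. Given a $(j+1)$-box, majorize its indicator by a bump function supported in the doubled box. As a function of $\zeta(1-1/\lambda)$, started at $t_j$, the bump has Lipschitz constant $O(\lambda^{3/2})$ and support of volume $O(\lambda^{-2N})$. The density of $\zeta^\circ(1-1/\lambda)$ is bounded. By Lemma 2, the conditional probability of the box is therefore

$$\lesssim\lambda^{-2N}+\lambda^{3/2}\rho_0\lesssim\lambda^{-2N}.$$

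By (17) and (19), this conditional probability is negligible unless the state at $t_j$ lies in one of $L^{O(1)}$ neighbouring $j$-boxes. Induction proves (20).

Cover the range $|y_i|\le L^3\sqrt R$ by boxes. For the event $\mathcal B_j=\{|X_i(t_j)|\le2Ls_j^{3/2}\text{ for all }i\}$ we get

$$\mathbb P(\mathcal B_j)\le L^{O(1)}(s_j/R)^{3N/2}.\tag{21}$$

For $N=2$, the same covering restricted to $|J|<R^{1/4}$ gives

$$\mathbb P\big(\mathcal B_K,\ |J(t_K)|<R^{1/4}\big)\le L^{O(1)}(s_*/R)^3R^{-1/4}.\tag{22}$$

*Step 2: comparison with independent Gaussian rays.* Let $f_s$ be the convolution of $f$, in its first argument, with the centred Gaussian of variance $\sigma^2s^3/3$. For $s\ge s_*$, the function $f_s$ and its Lipschitz constant in the third argument are at most $L^{O(1)}s^{-3/2}$. Also $|\partial_Xf_s|\le L^{O(1)}s^{-3}$, and $f_s$ is negligible for $|X|>Ls^{3/2}$.

Define

$$q_i=\frac1{\sigma^2R^2}\int_0^{t_1}\min(y_i^2,L^6R)\,dt,\qquad E_j=\mathbb E\prod_if_{s_j}\big(X_i(t_j),u_i,q_i\big)\quad(1\le j\le K).$$

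Let $E_{K+1}=\mathbb E\prod_if(X_i(R),u_i,q_i)$. Let $E_0$ be the value of $E_{K+1}$ when the entire path $\zeta$, started at $t=0$, is replaced by $\zeta^\circ$.

Gaussian evolution from $t_j$ to $t_{j+1}$ turns $f_{s_{j+1}}$ into $f_{s_j}$. Each difference $E_{j+1}-E_j$ is thus controlled by Lemma 2 at time $t_j$.

For $0\le j<K$, the relevant functional has Lipschitz constant at most $L^{O(1)}s_{j+1}^{-3N/2}\lambda^{3/2}$. For $j=0$ this includes the dependence through $q_i$, whose Lipschitz constant is $O(L^3)$. For $j\ge1$, the $q_i$ are known at time $t_j$, and both conditional expectations are negligible outside $\mathcal B_j$. Using (21),

$$|E_{j+1}-E_j|\le L^{O(1)}R^{-3N/2}\lambda^{9/2}\rho_0 .$$

For $j=K$ the Lipschitz constant is $O(s_*^{3/2})$. We use Lemma 2 with $\rho=\kappa$, except on the event in (22), where we use $|f|\le1$. This gives

$$|E_{K+1}-E_K|\le L^{O(1)}R^{-3N/2}s_*^{9/2}\big(\kappa^{1/52}+R^{-1/4}\big).$$

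Since $\lambda^{9/2}\rho_0\le\lambda^{-5/2}$ and $9/4000<1/208$, summation yields

$$E_{K+1}=E_0+O(\mu^cR^{-3N/2}).\tag{23}$$

Applying (23) to a bump function of $x$ shows that

$$\mathbb P\big(|X_i(R)|\le L^d+1\text{ for all }i\big)\le L^{O(1)}R^{-3N/2}.$$

By (18), the pair $(X_i(R),q_i)$ differs from $(x_i,\Delta_i/\Lambda)$ by at most $L^{O(1)}(\kappa+1/\lambda)$ outside a negligible event. Therefore

$$\mathbb E\prod_if(x_i,u_i,\Delta_i/\Lambda)=E_0+O(\mu^cR^{-3N/2}).\tag{24}$$

The term $E_0$ is a product of one-ray expectations.

*Step 3: integration over the source.* We have $\mathcal J\,dp_0=R(1+O(\kappa))\,|dy(0)|$, and $y(0)$ ranges over an interval of length of order $L^2\sqrt R$. The error in (24) therefore integrates to $O(L^{2N}\mu^c)$. The excluded pairs with $|J(0)|<\mu^6$ contribute $O(R^{5/2}L^2\mu^6)=O(L^2\mu)$.

For a Gaussian ray put $\overline W=\int_0^1W^\circ d\tau$. Its final value of $X$ is $x+O(\kappa)$, where now

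$$x=Ry(0)+\sigma R^{3/2}\overline W .$$

For fixed $W^\circ$, change the integration variable from $y(0)$ to $x$, so that $R\,dy(0)=dx$. The endpoints of the launch interval matter only when $|\overline W|\gtrsim L^2$, which is negligible. On the support of $f$,

$$\frac{y(\tau R)}{\sigma\sqrt R}=W^\circ(\tau)-\overline W+O(\kappa),\qquad u=-\operatorname{sgn}(\omega_*')\,\overline W+O(\kappa).$$

Hence $q=\int_0^1(W^\circ-\overline W)^2d\tau+O(\mu^c)$ outside a negligible event. The expansion

$$W^\circ(\tau)=\sqrt2\sum_{j\ge1} Z_j\,\frac{1-\cos\pi j\tau}{\pi j}$$

and the symmetry $W^\circ\to-W^\circ$ identify the limit of $(u,q)$ with $(\Xi,Q)$. We conclude that

$$\mathbb E\,\mathcal E(f)^N=\Big(\int\mathbb Ef(x,\Xi,Q)\,dx\Big)^N+O(\mu^c),\qquad N=1,2 .$$

The integral is at most $2L^d$ in modulus, so (12) follows. ∎

### E. Proof of the corollary

Return to the original angle variable. By (6),

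$$S-S^\circ=\Phi(\theta_*-2\pi n_*+x)+\Delta .$$

Take $f(x,u,q)=g(\Phi(\theta_*-2\pi n_*+x)+\Lambda q)$, multiplied by a smooth cutoff at $|q|=L^7$. By (18) and the exponential tail of $Q$, the cutoff has a negligible effect. The resulting function has Lipschitz constant $O(L)$ and is supported in $|x|\lesssim L^8$.

The theorem, applied after division by a multiple of $L$, gives the approximation $\int_{\mathbb R}\mathbb Eg(\Phi(\theta)+\Lambda Q)\,d\theta$. Since $\Phi(\theta+2\pi)=\Phi(\theta)+2\pi I_*$, this equals

$$\int_0^{2\pi}\mathbb E\sum_ng\big(\Phi(\theta)+\Lambda Q+2\pi nI_*\big)\,d\theta .$$

Expanding the periodized function in a Fourier series gives (13). ∎

## V. Conclusion

Throughout the window (9), each timefront segment in a single random medium has the same delay law, up to the scale $\Lambda$. The stripes are the unperturbed shelf density convolved with that law. They survive to ranges of order $\varepsilon^{-1}$, far beyond the range $\varepsilon^{-2/3}$ over which neighbouring rays diverge.

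These results concern incoherent ray intensity in a depth window, for rays that do not meet a boundary. They are asymptotic, and the exponent $c$ given by the proof is very small. Formula (13) is proved for $|\Lambda|\le\ln(1/\varepsilon)$, whereas the theorem holds in all of (9).

The theorem does not cover the strictly periodic perturbation ($m=1$, $\gamma=0$) discussed in [2,4]. In that case (7) gives a deterministic bound. Under (H1), invariant tori confine $I$ to within $O(\sqrt\varepsilon)$ of its initial value for all $r$ [16]. For bounded $x$, Eq. (3) then gives $|I-I_*|\lesssim\sqrt\varepsilon+1/r$, and so $\Delta=O(\sqrt\varepsilon+\varepsilon r+1/r)$. Every such ray, chaotic or regular, thus arrives close to its unperturbed segment when $1\ll r\ll\varepsilon^{-1}$.

## Appendix A: Separation of nearby rays

Define the correlation and structure functions

$$C(\phi)=\langle a_*(\theta+\phi,\xi)\cdot a_*(\theta,\xi)\rangle=\omega_*'^2\sum B_{l\mathbf n}\cos l\phi,\qquad D(\phi)=2\big(\sigma^2-C(\phi)\big).$$

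The function $C$ has zero mean. By (H2), $D\gtrsim1-\cos\phi$, and $D_2:=\langle|\partial_\theta a_*|^2\rangle>0$.

Consider first the linear system

$$d\phi=J\,dt,\qquad dJ=\sqrt{D_2}\,\phi\,dW^\circ ,$$

with generator $\mathcal G_0$ and fundamental matrix $\mathsf A_t\in SL(2,\mathbb R)$. We use the following form of Furstenberg's theorem [17, Part A, Chs. II–III].

> Let $\mathsf A_n$ be a product of $n$ independent, identically distributed matrices in $SL(2,\mathbb R)$ whose log-norm is integrable. Suppose that their support generates a noncompact group that preserves no finite set of lines. Then $n^{-1}\mathbb E\ln|\mathsf A_nv|$ converges to a positive constant, uniformly over unit vectors $v$.

By the support theorem for diffusions, the support of $\mathsf A_1$ contains $\exp\begin{pmatrix}0&1\\k&0\end{pmatrix}$ for every real $k$. These include hyperbolic matrices and elliptic matrices of infinite order, so the hypotheses hold.

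Choose $n$ with $\mathbb E\ln|\mathsf A_nv|\ge1$ for all unit $v$. All moments of $\|\mathsf A_n\|=\|\mathsf A_n^{-1}\|$ are finite. Hence $\mathbb E|\mathsf A_nv|^{-\nu}\le1-\nu+O(\nu^2)<1$ for a small $\nu>0$. The function

$$\Psi(v)=\int_0^n\mathbb E|\mathsf A_tv|^{-\nu}dt$$

is smooth and positive for $v\neq0$, and homogeneous of degree $-\nu$. It satisfies

$$\mathcal G_0\Psi=\mathbb E|\mathsf A_nv|^{-\nu}-|v|^{-\nu}\le-c|v|^{-\nu}.$$

Let $\mathcal L$ be the generator of two rays obeying (17). Distinct rays never have $v=0$, by uniqueness for the ray equations. Suppose that $|v|\le2\eta$, with $\eta$ small. The coefficients of the two rays then differ by $O(|v|)$, and

$$a_1-a_2=\phi\,\partial_\theta a_*(\theta_2,\xi)+O\big((\eta+\kappa)|v|\big).$$

Therefore

$$\mathcal L\Psi=J\Psi_\phi+\tfrac12|\partial_\theta a_*|^2\phi^2\Psi_{JJ}+O\big((\eta+\kappa)|v|^{-\nu}\big).$$

Let $\mathcal D_*$ be $\mathcal D$ at $I=I_*$, and set

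$$Y=\mathcal D_*^{-1}\big(|\partial_\theta a_*|^2-D_2\big),\qquad \tilde\Psi=\Psi-\tfrac12\mu\,Y(\theta_2,\xi)\,\phi^2\Psi_{JJ}.$$

The part $\mu^{-1}\mathcal D_*$ of $\mathcal L$, acting on $Y$, replaces $|\partial_\theta a_*|^2$ by $D_2$. All other new terms are $O((\mu|y_2|+\mu^{1/2})|v|^{-\nu})$. Fixing $\eta$ small enough, we obtain

$$\tilde\Psi\asymp|v|^{-\nu},\qquad\tilde\Psi\ge1,\qquad\mathcal L\tilde\Psi\le-c\tilde\Psi\qquad(0<|v|\le2\eta).\tag{A.1}$$

This expresses the exponential divergence of nearby rays.

Let $\omega_\eta(v)$ be a smooth cutoff equal to 1 for $|v|\le\eta$ and to 0 for $|v|\ge2\eta$. It does not depend on the fast variables $(\theta_2,\xi)$, so all terms produced by its derivatives are bounded. By (A.1) and concavity of the logarithm,

$$\mathcal L(\omega_\eta\tilde\Psi)\le O(1),\qquad \mathcal L(\omega_\eta\ln\tilde\Psi)\le-c\,\mathbf 1_{|v|\le\eta}+O(1)\,\mathbf 1_{\eta\le|v|\le2\eta}.$$

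Both functions are nonnegative, so localization and Fatou's lemma justify taking expectations.

The first inequality and Markov's inequality give

$$\mathbb P(|v(t)|<\mu^A)\lesssim\mu^{A\nu}(\mu^{-6\nu}+R)$$

up to a negligible term. This proves Lemma 1 for large $A$.

Write $[\![g]\!]=\mathbb E_t\int_t^Rg\,dt'$. From a regular state, the second inequality gives

$$[\![\mathbf 1_{|v|\le\eta}]\!]\lesssim L+[\![\mathbf 1_{\eta\le|v|\le2\eta}]\!].\tag{A.2}$$

## Appendix B: Decoupling of two rays

Under the hypotheses of Lemma 2 we prove that, for $i,j\le N$,

$$\mathbb E_t\sup_{t\le t'\le R}\Big|\int_t^{t'}\big(a_i\cdot a_j-\sigma^2\delta_{ij}\big)\Big|\lesssim\rho s .\tag{B.1}$$

Let $g(\theta_i,\xi,\phi,J)$ be smooth. Assume that $g$ and its derivatives are bounded, up to order two in $(\phi,J)$ and to every order in $(\theta_i,\xi)$. By (17), the differential of $\mu\mathcal D_*^{-1}(g-\langle g\rangle)$ is

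$$\big(g-\langle g\rangle+O(\kappa)\big)\,dt+O(\kappa)\cdot dW .$$

Hence

$$\mathbb E_t\sup_{t'}\Big|\int_t^{t'}(g-\langle g\rangle)\Big|\lesssim\kappa s .\tag{B.2}$$

This proves (B.1) for $i=j$. For $i\ne j$ it reduces the problem to bounding $\int C(\phi)$.

Let $F(\phi,J)$ have bounded derivatives of orders one to four. Apply Itô's formula, and then (B.2) with $g=F_{JJ}|a_*(\theta_2+\phi,\xi)-a_*(\theta_2,\xi)|^2$. This gives

$$F(t')-F(t)=\int_t^{t'}\mathcal GF+\text{martingale}+\text{error},\qquad \mathcal G=J\partial_\phi+\tfrac12D(\phi)\partial_J^2 .\tag{B.3}$$

The martingale has quadratic variation $\lesssim\int(F_J^2+\mu^2)$. The expected supremum of the error is $O(\kappa s)$. Put $w=(1+J^2)^{-1}$. We use three choices of $F$.

**(i)** Take $F=J\arctan J+\frac12\ln w$. Then $F_{JJ}=w$ and $F$ is Lipschitz. Since $\mathbb E_t|J(R)-J(t)|\lesssim\sqrt s$, we get

$$[\![Dw]\!]\lesssim\sqrt s+\kappa s .$$

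**(ii)** Take $F=Jw^2\sin\phi$. Since $1-\cos\phi\lesssim D$, we have $\mathcal GF=J^2w^2+O(Dw)$. Hence

$$[\![J^2w^2]\!]\lesssim\sqrt s+\kappa s .$$

On $|v|\ge\eta$ we have $w\lesssim Dw+J^2w^2$, and on $|v|\le2\eta$ we have $w\asymp1$. Combining (i), (ii) and (A.2), and using $L\le\sqrt s$, we obtain

$$[\![w]\!]\lesssim\sqrt s+\kappa s .\tag{B.4}$$

**(iii)** Take $F=\Gamma(\phi)Jw$, where $\Gamma$ is a periodic primitive of $C$. Then $\mathcal GF=C+O(w)$, $F_J=O(w)$ and $|F|\lesssim w^{1/2}$. By (B.3) and Doob's inequality,

$$\mathbb E_t\sup_{t'}\Big|\int_t^{t'}C(\phi)\Big|\lesssim[\![w]\!]+[\![w]\!]^{1/2}+\mathbb E_t\sup w^{1/2}+\kappa s .$$

Together with (B.4), this proves (B.1) with $\rho=\kappa+s^{-1/2}$.

If $|J(t)|\ge R^{1/4}$ and $s\le R^{1/4}$, then $J$ changes by at most $LR^{1/8}$ outside a negligible event. Thus $w\lesssim R^{-1/2}\le\kappa^2$ throughout, and the last display gives (B.1) with $\rho=\kappa$.

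## Appendix C: Gaussian approximation

Put $\mathcal M_i(\tau)=s^{-1/2}\int_t^{t+\tau s}a_i\cdot dW$. By (17) and (19), $\zeta_i$ differs from

$$\Big((1-\tau)\mathcal M_i(\tau)+\int_0^\tau\mathcal M_i\,d\tau',\ \ \mathcal M_i(\tau)\Big)$$

by $O(\kappa)$ in expected uniform norm. This expression is a Lipschitz function of the path $\mathcal M$, and it turns $\sigma W^\circ$ into $\zeta^\circ$. It therefore suffices to compare $\mathcal F(\mathcal M)$ with $\mathcal F(\sigma W^\circ)$ when $\mathrm{Lip}(\mathcal F)=1$.

The covariation matrix of $\mathcal M$ has bounded derivative. By (B.1), it is within $O(\rho)$ of $\sigma^2\tau\,\mathrm{Id}$ in expected uniform norm. Set $n=\lceil\rho^{-1/13}\rceil$.

Replace both paths by their polygonal interpolations with $n$ equal steps. The fourth-moment maximal inequality bounds the cost by $O(n^{-1/4})$. The functional is now a function of $n$ increments, Lipschitz in each.

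Mollify it in each increment at scale $n^{-2}$, at a total cost $O(n^{-1})$. Its second and third derivatives in any one increment are then $O(n^2)$ and $O(n^4)$.

Divide each step into $n^9$ substeps. Following Lindeberg, replace the $n^{10}$ martingale increments by independent Gaussian ones, one at a time, starting from the last. In the Taylor expansion for each replacement:

- the linear term has zero expectation;
- the quadratic terms differ by $O(n^2\rho)$ in expectation;
- the remainder is $O(n^4\cdot n^{-15})$.

The total error is

$$\lesssim n^{-1/4}+n^{12}\rho+n^{-1}\lesssim\rho^{1/52}.$$

This proves Lemma 2. ∎

## References

1. F. D. Tappert and X. Tang, J. Acoust. Soc. Am. **99**, 185 (1996).
2. I. P. Smirnov, A. L. Virovlyansky and G. M. Zaslavsky, Chaos **12**, 617 (2002).
3. D. V. Makarov, M. Yu. Uleysky and S. V. Prants, Chaos **14**, 79 (2004); arXiv:nlin/0306056.
4. A. Iomin and G. M. Zaslavsky, *Sensitivity of ray paths to initial conditions*, arXiv:0706.0308.
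5. A. L. Virovlyansky, *Ray travel times in range-dependent acoustic waveguides*, arXiv:nlin/0012015; J. Acoust. Soc. Am. **113**, 2523 (2003).
6. A. L. Virovlyansky, A. Yu. Kazarova and L. Ya. Lyubavin, J. Acoust. Soc. Am. **121**, 2542 (2007).
7. A. L. Virovlyansky, D. V. Makarov and S. V. Prants, Phys. Usp. **55**, 18 (2012).
8. F. J. Beron-Vera and M. G. Brown, J. Acoust. Soc. Am. **115**, 1068 (2004); arXiv:nlin/0307002.
9. I. P. Williamson, Mon. Not. R. Astron. Soc. **157**, 55 (1972).
10. H. C. van de Hulst and G. W. Kattawar, Appl. Opt. **33**, 5820 (1994).
11. A. C. Fannjiang, C. R. Physique **8**, 267 (2007).
12. P. H. Baxendale and L. Goukasian, Ann. Probab. **30**, 101 (2002).
13. P. H. Baxendale and D. W. Stroock, Probab. Theory Relat. Fields **80**, 169 (1988).
14. Y. Elskens and E. Pardoux, Ann. Appl. Probab. **20**, 2022 (2010); arXiv:0811.0801.
15. N. Berger, M. Cohen and R. Rosenthal, Ann. Probab. **44**, 2889 (2016); arXiv:1405.6819.
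16. V. I. Arnold, V. V. Kozlov and A. I. Neishtadt, *Mathematical Aspects of Classical and Celestial Mechanics*, 3rd ed. (Springer, 2006), Sec. 6.3.
17. P. Bougerol and J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators* (Birkhäuser, 1985).
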